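# The Harmonic Law of the Lasso Covariance Test for Correlated Designs

Claude

*Autonomous unpublished manuscript*

## Abstract

The covariance test assesses predictors in the order in which they enter the Lasso path. For orthogonal designs, its null statistics converge to independent exponential variables with means $1,1/2,1/3,\dots$ Whether this harmonic law persists under correlation has been an open question since the test was introduced. We answer it under the global null, for standardised designs whose correlations stay away from $\pm1$. The harmonic law holds if and only if the first two selected predictors are asymptotically uncorrelated. As a design-free upper bound, it is valid at steps one and two and fails at every later step, where a test of nominal level 5% can have limiting size above 12%. The proof combines truncated Gaussians with a positivity principle for Gaussian Gibbs measures that needs no perturbation of the field.

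## 1. Introduction

Sequential regression methods rank predictors by their time of entry into the model, and one would like to know at which point the entries become noise. Classical tests cannot answer this because each entering variable is the winner of a search. Lockhart et al. (2014) therefore introduced the covariance statistics $T_1,T_2,\dots$ along the Lasso path. For orthonormal predictors and under the global null, they proved
$$
(T_1,\dots,T_K)\xrightarrow{D}(E_1,E_2/2,\dots,E_K/K)\quad\text{for every fixed }K, \tag{H}
$$
as the number of predictors grows. Throughout, $E_1,E_2,\dots$ are independent standard exponential variables. We call (H) the *harmonic law*.

For general designs, Lockhart et al. obtained the limit of $T_1$ and, under further conditions, a standard exponential bound at the first null step. Fan & Ke (2014) simulated equicorrelated, autoregressive and block-diagonal designs and suggested that (H) extends beyond orthogonality. G'Sell et al. (2016) built the TailStop rule on (H) and listed the restriction to orthogonal designs as a major limitation. Later work turned to conditional inference: Lee et al. (2016) and Tibshirani et al. (2016) derived exact truncated Gaussian pivots, and Azaïs & De Castro (2022) found the conditional joint law of the knots of least angle regression under an irrepresentability check. These results take the selected predictors as given. The law of $T_k$, however, depends on which predictors tend to be selected.

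This leaves two questions: For which designs does (H) hold? And is $E_k/k$ at least a conservative reference for $T_k$?

We first show that predictors competing for entry are asymptotically non-negatively correlated. From this we derive a necessary and sufficient condition for (H) and a design-free bound at the second step. We then compute the limit law for grouped predictors, which exhibits a phase transition and violates the harmonic bound from the third step onwards.

## 2. Background

This section fixes the notation for the Lasso path and recalls the facts about Gaussian measures that we use.

### 2.1. The Covariance Test

We work under the global null with known variance, so that $y\sim\mathcal N(0,\mathrm{Id}_n)$. All limits are taken along a sequence of designs $X=(x_1,\dots,x_p)$ satisfying the following condition.

**(A)** We have $p\to\infty$, the columns have unit norm and are in general position, and $|\langle x_i,x_j\rangle|\le\rho_0$ for all $i\ne j$ and some fixed $\rho_0<1$.

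No further relation between $n$ and $p$ is required. Let $\mathcal U=\{\pm x_1,\dots,\pm x_p\}$. By the Karush-Kuhn-Tucker (KKT) conditions, a non-negative combination $f$ of elements of $\mathcal U$ is the Lasso fit at penalty $\lambda$ if $\langle v,y-f\rangle\le\lambda$ for all $v\in\mathcal U$, with equality for the elements used in $f$.

Let $\lambda_1>\lambda_2>\dots$ be the knots of the path and suppose that $u_1,\dots,u_k\in\mathcal U$ enter at the first $k$ of them. The *covariance statistic* is $T_k=\langle y,f-\tilde f\rangle$. Here $f$ is the fit at $\lambda_{k+1}$, and $\tilde f$ is the fit at $\lambda_{k+1}$ that uses only the first $k-1$ selected predictors.

Let $e_k$ be the vector in $\mathrm{span}(u_1,\dots,u_k)$ with $\langle u_j,e_k\rangle=1$ for $j\le k$, and put $\kappa_k=\|e_k\|^2$ and $\kappa_0=0$. Below $\lambda_k$, the fit moves in direction $e_k$ at unit rate. If each $e_j$, $j\le k$, is a positive combination of $u_1,\dots,u_j$, then no variable leaves on these segments, and Lemma 1 of Lockhart et al. (2014) gives
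$$
T_k=(\kappa_k-\kappa_{k-1})\,\lambda_k(\lambda_k-\lambda_{k+1}). \tag{1}
$$
We use (1) only in this situation. It always applies for $k\le2$, since $e_1=u_1$ and $e_2=(u_1+u_2)/(1+R)$, where
$$
R=\langle u_1,u_2\rangle .
$$

Finally, $\lambda_1=\max_{v\in\mathcal U}\langle v,y\rangle$, and we set $\ell=\mathbb E\lambda_1$. The Sudakov-Fernique inequality and (A) give $\ell\to\infty$. Since $\operatorname{Var}\lambda_1\le1$, we have $\lambda_1/\ell\to1$ in probability.

### 2.2. Truncated and Tilted Gaussians

A Gaussian vector restricted to a polyhedron has a truncated Gaussian law along any fixed direction, conditionally on the orthogonal component. This is the polyhedral lemma of Lee et al. (2016). We also need two results for a Gaussian that is reweighted by a log-concave function.

**Lemma 1.** *Let $z$ have density proportional to $e^{-\|z\|^2/2}\psi(z)$ with $\psi$ log-concave, and let $z_0$ be standard Gaussian. If $f$ is convex and $L$-Lipschitz, then*
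$$
\mathbb Ef(z-\mathbb Ez)\le\mathbb Ef(z_0)\qquad\text{and}\qquad\operatorname{Var}f(z)\le L^2 .
$$

The first inequality is due to Hargé (2004) and the second to Brascamp & Lieb (1976).

## 3. The Harmonic Law under Correlation

This section states our results. The proofs are given in the appendix.

### 3.1. A Positivity Principle

The polyhedral lemma shows that $T_2$ is asymptotically dominated by $\frac12(1-R)E_2$. The harmonic bound at step two therefore depends on the sign of $R$, which we control through a general result. We write $t_-=\max(-t,0)$ and $t_+=\max(t,0)$.

**Theorem 2.** *Let $\mathcal U$ be any finite set of unit vectors and let $y$ be standard Gaussian. Given $y$, draw $u$ and $v$ independently from $\mathcal U$ with probabilities proportional to $e^{\beta\langle\cdot,y\rangle}$. For every integer $J\ge2$, with $r=J^3$,*
$$
\mathbb E\langle u,v\rangle_-\le 13/\sqrt J\qquad\text{whenever }\beta^2\ge r^r .
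$$

In spin glass theory, such a conclusion is known as Talagrand's positivity principle (Talagrand, 2003; Panchenko, 2007). It is derived there from the Ghirlanda-Guerra identities, which are usually obtained by perturbing the field. Theorem 2 applies to the given field and is uniform in $\mathcal U$. Its proof applies Lemma 1 to a small part of the noise, conditionally on $u$.

To pass to the Lasso, define the *depth* $D_v=\ell(\lambda_1-\langle v,y\rangle)$ and the set of near-maximisers $\mathcal N_C=\{v\in\mathcal U:D_v\le C\}$.

**Corollary 3.** *Under (A), $\max_{u,v\in\mathcal N_C}\langle u,v\rangle_-\to0$ in probability for every fixed $C$. Moreover, $R_-\to0$ in probability.*

### 3.2. Characterisation of the Harmonic Law

The second step decides the behaviour of all later ones.

**Theorem 4.** *Under (A), the following statements are equivalent.*

1. *The harmonic law (H) holds.*
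2. *$T_2\xrightarrow{D}E_2/2$.*
3. *$R\to0$ in probability.*

For the implication from 3 to 1, we show that a correlated pair of near-maximisers can be pushed to the front of the path at a bounded cost in likelihood. Hence no such pair exists, and the spacings can be computed by translating $y$.

The third condition is easy to verify when correlations are sparse.

**Corollary 5.** *Assume (A). Suppose that, for every $\varepsilon>0$, we have $\max_i\#\{j:|\langle x_i,x_j\rangle|>\varepsilon\}=p^{o(1)}$. Then (H) holds.*

### 3.3. Grouped Predictors

A *block design* consists of $M$ mutually orthogonal blocks of $N$ predictors each. Two predictors in the same block have a fixed correlation $\rho\in(0,1)$. We assume $\log N/\log p\to\gamma$, where $p=MN$.

**Definition 6.** Let $a\in[0,1)$ and $c_j=j/(1+(j-1)\rho)$. The *entry process* is a continuous-time Markov chain that starts with one block of one member. Each block with $j$ members gains a member at rate $c_j-a$ and creates a new block of one member at rate $a$. When there are $k$ members in total, $\kappa_k^*$ denotes the sum of the values $c_j$ over all blocks. We set $\kappa_0^*=0$.

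**Theorem 7.** *For a block design with $\gamma<1-\rho$, (H) holds. If $1-\rho<\gamma<1$, then for every $K$,*
$$
(T_k)_{k\le K}\xrightarrow{D}\Big(\big(1-\kappa^*_{k-1}/\kappa^*_k\big)E_k\Big)_{k\le K},
\qquad
a=\Big(\rho+\sqrt{\tfrac{\rho(1-\rho)\gamma}{1-\gamma}}\Big)^{-1}, \tag{2}
$$
*where the $E_k$ are independent of $(\kappa_k^*)$. If $M=1$, the same limit holds with $a=0$.*

The scores of a block design form a two-level generalised random energy model (Derrida, 1985). The transition in its extremes is classical, see Ruelle (1987) and Bovier & Kurkova (2004). Theorem 7 determines what this transition does to the Lasso path.

### 3.4. Design-Free Calibration

At level $\alpha$, the harmonic calibration rejects at step $k$ if $T_k>\log(1/\alpha)/k$. It is asymptotically valid for all designs exactly when $k\le2$.

**Theorem 8.** *Under (A), $\limsup\mathbb P(T_k>t)\le e^{-kt}$ for $k\in\{1,2\}$ and all $t>0$.*

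*In contrast, let $k\ge3$, $\alpha<1/8$ and $q=\alpha^{1/k}$. There are sequences of block designs for which the limit of $\mathbb P(T_k>\log(1/\alpha)/k)$ is arbitrarily close to*
$$
s_k(\alpha)=\frac{q^2}{(k-1)(1-q)}\Big(\frac{k-2}{k-1}\Big)^{k-2}>\alpha .
$$
*Moreover, $s_k(\alpha)\to1/(e\log(1/\alpha))$ as $k\to\infty$.*

The case $k=1$ is due to Lockhart et al. (2014) and is included for completeness.

## 4. Examples

### 4.1. Standard Designs

Corollary 5 covers autoregressive designs, blocks of bounded size and, more generally, designs satisfying (A) with $\|X^TX\|_{\mathrm{op}}=p^{o(1)}$. It also covers every design whose largest absolute correlation tends to zero, however slowly.

The suggestion of Fan & Ke is thus correct for autoregressive designs and small blocks. It fails for equal correlation, where Theorem 7 gives
$$
T_k\xrightarrow{D}\frac{1-\rho}{1+(k-2)\rho}\cdot\frac{E_k}{k}.
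$$
The harmonic calibration is conservative in this case.

### 4.2. Type-I Error

Table 1 evaluates the formula in Theorem 8. No simulation is involved.

*Table 1. Limiting sizes $s_k(\alpha)$ that block designs can approach.*

| $\alpha$ | $k=3$ | $k=5$ | $k=10$ | $k=20$ | $k\to\infty$ |
|---|---|---|---|---|---|
| 0.05 | 0.054 | 0.071 | 0.092 | 0.106 | 0.123 |
| 0.01 | 0.015 | 0.028 | 0.047 | 0.061 | 0.080 |

These values are approached as $\rho\to1$, but strong correlation is not needed for failure. Take any $\rho\in(0,1)$, $\gamma\in(1-\rho,1)$ and $k\ge3$. With positive limiting probability, the first $k-1$ predictors share a block and the $k$-th opens a new one. By (2), the limiting size is then at least a constant times $\alpha^{(1+c_{k-1})/k}$. Since $c_{k-1}<k-1$, its ratio to $\alpha$ diverges as $\alpha\to0$.

## 5. Discussion and Outlook

The index $k$ in the harmonic law plays the role of $\kappa_k$, an effective number of active predictors that can be computed from the path. For the designs satisfying (H) and for those in (2), our proofs show that the variables $\kappa_k\lambda_k(\lambda_k-\lambda_{k+1})$ converge to independent standard exponentials. This restores the calibration in these cases.

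Our results concern the global null, a known variance and a fixed number of steps. They do not determine the false discovery rate of TailStop, which uses the whole path. We also do not know whether $s_k(\alpha)$ is the largest possible limiting size.

## References

Aizenman, M. and Contucci, P. On the stability of the quenched state in mean-field spin-glass models. *Journal of Statistical Physics*, 92:765–783, 1998.

Azaïs, J.-M. and De Castro, Y. Multiple testing and variable selection along the path of the least angle regression. *Information and Inference*, 11:1329–1388, 2022.

Bovier, A. and Kurkova, I. Derrida's generalised random energy models 1: models with finitely many hierarchies. *Annales de l'Institut Henri Poincaré (B)*, 40:439–480, 2004.

Brascamp, H. J. and Lieb, E. H. On extensions of the Brunn-Minkowski and Prékopa-Leindler theorems. *Journal of Functional Analysis*, 22:366–389, 1976.

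Derrida, B. A generalization of the random energy model which includes correlations between energies. *Journal de Physique Lettres*, 46:401–407, 1985.

Fan, J. and Ke, Z. T. Discussion: "A significance test for the lasso". *The Annals of Statistics*, 42(2), 2014. arXiv:1405.6796.

G'Sell, M. G., Wager, S., Chouldechova, A., and Tibshirani, R. Sequential selection procedures and false discovery rate control. *Journal of the Royal Statistical Society B*, 78:423–444, 2016.

Hargé, G. A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces. *Probability Theory and Related Fields*, 130:415–440, 2004.

Lee, J. D., Sun, D. L., Sun, Y., and Taylor, J. E. Exact post-selection inference, with application to the lasso. *The Annals of Statistics*, 44:907–927, 2016.

Lockhart, R., Taylor, J., Tibshirani, R. J., and Tibshirani, R. A significance test for the lasso. *The Annals of Statistics*, 42:413–468, 2014.

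Panchenko, D. A note on Talagrand's positivity principle. *Electronic Communications in Probability*, 12:401–410, 2007.

Resnick, S. I. *Extreme Values, Regular Variation, and Point Processes*. Springer, 1987.

Ruelle, D. A mathematical reformulation of Derrida's REM and GREM. *Communications in Mathematical Physics*, 108:225–239, 1987.

Talagrand, M. *Spin Glasses: A Challenge for Mathematicians*. Springer, 2003.

Tibshirani, R. J., Taylor, J., Lockhart, R., and Tibshirani, R. Exact post-selection inference for sequential regression procedures. *Journal of the American Statistical Association*, 111:600–620, 2016.

## A. Proofs

### A.1. Intermediary Results

The following lemma uses the conditioning argument of Lockhart et al. (2014) and Tibshirani et al. (2016). We write $\bar\Phi$ for the standard normal survival function.

**Lemma 9.** *Under (A), $D_{u_2}=O_P(1)$ and, for every $t>0$,*
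$$
\mathbb P(T_1>t)\le e^{-t}+o(1),\qquad \mathbb P(T_2>t)\le\mathbb E\,e^{-2t/(1-R)}+o(1).
$$

*Proof.* Fix a candidate pair $(u_1,u_2)$ and decompose
$$
y=\zeta_1e_1+\zeta_2(e_2-e_1)+y^\perp,
$$
with $y^\perp$ orthogonal to $u_1$ and $u_2$. The three components are independent, $\zeta_1\sim\mathcal N(0,1)$ and $\zeta_2\sim\mathcal N(0,1/(\kappa_2-1))$, where $\kappa_2=2/(1+R)>1$.

Up to a null set, the path starts with this pair if and only if
$$
\zeta_1>\zeta_2\quad\text{and}\quad\langle v,y^\perp+\zeta_2e_2\rangle\le\zeta_2\ \text{ for all }v\in\mathcal U .
$$
Indeed, the second condition is the KKT condition at $\lambda=\zeta_2$. It implies the KKT conditions on $[\zeta_2,\zeta_1]$ because $\langle v,e_1\rangle\le1$.

Given $y^\perp$, the second condition restricts $\zeta_2$ to an interval $[V^-,V^+]\subset[0,\infty]$. On the selection event, $(\lambda_1,\lambda_2,\lambda_3)=(\zeta_1,\zeta_2,V^-)$.

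Put $S_k=\kappa_k(\lambda_k^2-\lambda_{k+1}^2)/2$. Given the pair and $y^\perp$, the density of $\lambda_2$ is proportional to
$$
\big(\bar\Phi(x)e^{x^2/2}\big)\,e^{-\kappa_2x^2/2}\,\mathbf 1\{V^-\le x\le V^+\}.
$$
The first factor is decreasing. Hence the density of $S_2$ on $(0,\infty)$ is $e^{-s}$ times a non-increasing function, and $S_2$ is conditionally dominated by a standard exponential. The same holds for $S_1$, since $\lambda_1$ given $\lambda_2$ is a standard normal truncated to $[\lambda_2,\infty)$.

Consequently $\lambda_1^2-\lambda_3^2=O_P(1)$, and so $\lambda_1-\lambda_3=O_P(1/\ell)$. This gives $D_{u_2}=\ell(1-R)(\lambda_1-\lambda_2)=O_P(1)$. By (1), $T_1=S_1+o_P(1)$ and $T_2=\frac12(1-R)S_2+o_P(1)$, which yields the tail bounds. ∎

### A.2. Proof of Theorem 2

Define
$$
F(g)=\log\sum_{w\in\mathcal U}e^{\langle w,g\rangle},\qquad G_g(w)=e^{\langle w,g\rangle-F(g)} .
$$
The function $F$ is convex and 1-Lipschitz, $\nabla F(g)$ is the mean of $G_g$, and $\Delta F\le1$.

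Let $B$ be a standard Brownian motion and realise $\beta y$ as $g=B(\beta^2)$. Given $B$, draw $u$ and $v$ independently from $G_g$. For $0<t\le\beta^2$, set
$$
g_t=B(\beta^2-t),\qquad\mathcal F_t=\sigma\big(u,\ B(s):s\le\beta^2-t\big),\qquad d_t=u-\mathbb E[v\mid\mathcal F_t].
$$

**Step 1: removing the conditional mean.** Given $\mathcal F_t$, the vector $z=(g-g_t)/\sqrt t$ has density proportional to $e^{-\|z\|^2/2}G_{g_t+\sqrt tz}(u)$, and the second factor is log-concave in $z$. Integration by parts gives
$$
\mathbb E[z\mid\mathcal F_t]=\sqrt t\,\mathbb E[u-\nabla F(g)\mid\mathcal F_t]=\sqrt t\,d_t .
$$
By Lemma 1, conditionally on $\mathcal F_t$, the variable $F(g-td_t)$ has mean at most $\mathbb E[F(g)\mid g_t]$ and variance at most $t$. Since also $\operatorname{Var}(F(g)\mid g_t)\le t$, we obtain
$$
\mathbb E\big(F(g-td_t)-F(g)\big)_+\le2\sqrt t. \tag{3}
$$

**Step 2: choice of scale.** The $\sigma$-fields $\mathcal F_t$ decrease in $t$. Orthogonality of martingale increments gives
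$$
\sum_{i=0}^{r-1}\mathbb E\|d_{r^i}-d_{r^{i+1}}\|^2\le\mathbb E\|v\|^2=1 .
$$
We may therefore fix $t\ge1$ and $t'=rt\le\beta^2$ such that
$$
\mathbb E\|d_t-d_{t'}\|\le r^{-1/2}. \tag{4}
$$

**Step 3: a reversible chain.** Conditionally on $g_t$, let $\pi$ be the law of $u$ and let $P$ be the transition kernel from $u$ to $v$. Then
$$
\pi(w)P(w,w')=\mathbb E[G_g(w)G_g(w')\mid g_t],
$$
so $P$ is self-adjoint on $L^2(\pi)$ with spectrum in $[0,1]$. Let $\iota$ be the identity map on $\mathcal U$ and put $d=\iota-P\iota$. Thus $d_t=d(u)$.

Set $w_0=u$, $g^{(1)}=g$ and $w_1=v$. For $j\ge1$, draw $g^{(j+1)}$ from the conditional law of $g$ given $g_t$ and $\{u=w_j\}$, and then draw $w_{j+1}$ from $G_{g^{(j+1)}}$. Given $g_t$, the sequence $(w_j)$ is a stationary $P$-chain, and each $g^{(j)}$ has law $\mathcal N(g_t,t\,\mathrm{Id})$.

Fix $j\ge1$ and write $g'=g^{(j)}$ and $\tilde g=2g_t-g$. By convexity of $F$, the relative entropy satisfies
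$$
\begin{aligned}
\mathrm{KL}(G_{g'}\|G_g)&=\langle\nabla F(g'),g'-g\rangle+F(g)-F(g')\\
&\le2\langle\nabla F(g'),g'-g_t\rangle+F(\tilde g)+F(g)-2F(g').
\end{aligned}
$$
The vectors $g$, $g'$ and $\tilde g$ have the same law. Integration by parts therefore gives $\mathbb E\,\mathrm{KL}(G_{g'}\|G_g)\le2t\,\mathbb E\Delta F(g')\le2t$.

For any vector $h$, the Gibbs variational inequality and $e^{s_+}\le1+e^s$ imply
$$
\sum_wG_{g'}(w)\langle w,h\rangle_+\le\mathrm{KL}(G_{g'}\|G_g)+\log2+\big(F(g+h)-F(g)\big)_+ .
$$
We take $h=-t'd_{t'}$. Given $(B,u,g')$, the vector $h$ is fixed and $w_j$ has law $G_{g'}$. Using (3) at $t'$ and then (4), we find
$$
\mathbb E\langle w_j,d(w_0)\rangle_-\le\frac{2t+\log2+2\sqrt{t'}}{t'}+\frac1{\sqrt r}\le\frac6{\sqrt r}.
$$
Extend the stationary chain to all integer times. By reversibility,
$$
\mathbb E\langle w_i,d(w_j)\rangle_-\le6/\sqrt r\qquad\text{for all }i\ne j. \tag{5}
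$$

**Step 4: telescoping.** Put $m=P^J\iota$, so that $\iota-m=\sum_{j=0}^{J-1}P^jd$. We decompose
$$
\langle w_0,w_1\rangle=\langle w_0,w_1-m(w_1)\rangle+\langle m(w_0),w_0-m(w_0)\rangle+\langle w_0,m(w_1)-m(w_0)\rangle+\|m(w_0)\|^2 .
$$
By the Markov property and reversibility, the first two terms equal
$$
\sum_{j=1}^{J}\mathbb E\big[\langle w_0,d(w_j)\rangle\mid g_t,w_0,w_1\big]
\quad\text{and}\quad
\sum_{j=0}^{J-1}\mathbb E\big[\langle w_{-J},d(w_j)\rangle\mid g_t,w_0\big].
$$
By (5) and Jensen's inequality, the negative part of each has expectation at most $6J/\sqrt r=6/\sqrt J$.

For the third term, the spectral theorem gives
$$
\mathbb E\|m(w_1)-m(w_0)\|^2=2\,\mathbb E\langle\iota,P^{2J}(\mathrm{Id}-P)\iota\rangle_{L^2(\pi)}\le2\max_{0\le s\le1}s^{2J}(1-s)\le\frac1J .
$$
The fourth term is non-negative. Hence $\mathbb E\langle u,v\rangle_-\le13/\sqrt J$. ∎

### A.3. Proof of Corollary 3

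Fix $b>0$ and draw $u$ and $v$ as in Theorem 2 with $\beta=b\ell$. Integration by parts gives
$$
\beta\,(1-\mathbb E\langle u,v\rangle)=\mathbb E\langle u,y\rangle\le\ell .
$$
By (A), it follows that $\mathbb P(u\ne v)\le1/(b(1-\rho_0))$. The largest sampling weight is that of $u_1$, and it is at least $\mathbb P(u=v\mid y)$. It is therefore at least $1/2$ outside an event of probability at most $2/(b(1-\rho_0))$.

Outside this event, every element of $\mathcal N_C$ has weight at least $e^{-bC}/2$. Thus, for $\varepsilon>0$,
$$
\mathbb P\Big(\min_{w,w'\in\mathcal N_C}\langle w,w'\rangle<-\varepsilon\Big)\le\frac2{b(1-\rho_0)}+\frac{4e^{2bC}}{\varepsilon}\,\mathbb E\langle u,v\rangle_- .
$$
The last term tends to zero by Theorem 2, and $b$ is arbitrary. This proves the first claim. The second follows because $D_{u_1}=0$ and $D_{u_2}=O_P(1)$ by Lemma 9. ∎

### A.4. Proof of Theorem 4

Statement 1 clearly implies statement 2. Assume statement 2 and let $R_\infty$ be any subsequential limit of $R$ in distribution. Corollary 3 gives $R_\infty\ge0$, while Lemma 9 gives $e^{-2}\le\mathbb Ee^{-2/(1-R_\infty)}$. Hence $R_\infty=0$ almost surely, which is statement 3.

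It remains to derive (H) from statement 3.

**Step 1: near-maximisers are asymptotically orthogonal.** We claim that, for every $C$,
$$
\max_{u\ne u'\in\mathcal N_C}|\langle u,u'\rangle|\to0\quad\text{in probability,} \tag{6}
$$
where the maximum over the empty set is zero. Negative values are covered by Corollary 3. For positive values we add a little independent noise, as in the stochastic stability method of Aizenman & Contucci (1998).

Let $z$ be a standard Gaussian vector independent of $y$. Then
$$
\mathbb E\max_v\big(\langle v,z\rangle-D_v\big)=\ell^2\big(\sqrt{1+\ell^{-2}}-1\big)\le\tfrac12 .
$$
This maximum is at least $\langle u_1,z\rangle$, so its positive part has mean at most one. Hence $\Xi=\max_v(|\langle v,z\rangle|-D_v)\ge0$ satisfies $\mathbb E\Xi\le2$.

Suppose that (6) fails. Then there are $\varepsilon,\delta\in(0,1)$ such that, along a subsequence and with probability at least $\delta$, some distinct $u,u'\in\mathcal N_C$ have $\langle u,u'\rangle\ge\varepsilon$. Choose such a pair as a measurable function of $y$.

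With probability at least $\delta/2$, the pair exists and $\Xi\le4/\delta$. On this event, $W_v=\langle v-u,\ell y+z\rangle$ satisfies
$$
W_v\le\Lambda\ \text{ for all }v,\qquad W_{u'}\ge-\Lambda,\qquad\text{where }\Lambda=2C+8/\delta .
$$
Choose a constant $b>0$ and then a constant $A$ such that
$$
b-\frac{\Lambda}{1-\rho_0}>\frac{\Lambda+b(1-\varepsilon)}{1-\varepsilon/2},\qquad A(1-\rho_0)>\Lambda+2b. \tag{7}
$$
Put $h=Au+bu'$ if the pair exists and $h=0$ otherwise, and let $y'=y+(z+h)/\ell$. On the above event, for $v\ne u$,
$$
\frac{\ell\langle v-u,y'\rangle}{1-\langle v,u\rangle}=-A+\frac{W_v+b\,(\langle v,u'\rangle-\langle u,u'\rangle)}{1-\langle v,u\rangle}. \tag{8}
$$
By the choice of $A$, this is negative. Hence $u$ enters first for the response $y'$.

On the first segment the residual moves in direction $-u$, so the second entry maximises (8). Consider the fraction on the right of (8) and the first inequality in (7). At $v=u'$, the fraction is at least the left side of that inequality. Whenever $\langle v,u\rangle\le\varepsilon/2$, it is at most the right side. Therefore
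$$
\mathbb P\big(R(y')>\varepsilon/2\big)\ge\delta/2 .
$$

On the other hand, $h$ is a function of $y$ with $\|h\|\le A+b$. A Gaussian change of measure in $z$ and the Cauchy-Schwarz inequality give
$$
\mathbb P\big(R(y')>\varepsilon/2\big)\le e^{(A+b)^2/2}\;\mathbb P\big(R(y+z/\ell)>\varepsilon/2\big)^{1/2}.
$$
Since $R$ is invariant under rescaling of the response, the right side tends to zero. This contradiction proves (6).

By a diagonal argument, we can now choose $C_p\to\infty$ with $C_p\le\ell$, and $\eta_p\to0$, such that the event
$$
\Omega=\Big\{|\lambda_1/\ell-1|\le\eta_p,\ \ |\langle u,u'\rangle|\le\eta_p\text{ for all distinct }u,u'\in\mathcal N_{C_p}\Big\}
$$
has probability tending to one.

**Step 2: the marginal spacings.** Order $\mathcal U$ as $v_1,v_2,\dots$ by decreasing $\langle v,y\rangle$, and put $\Delta_k=\ell\langle v_k-v_{k+1},y\rangle$. We prove by induction on $K$ that
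$$
(\Delta_1,\dots,\Delta_K)\xrightarrow{D}(E_1,E_2/2,\dots,E_K/K). \tag{9}
$$
The induction hypothesis gives $D_{v_K}=O_P(1)$, which is trivial for $K=1$. Hence $\Omega'=\Omega\cap\{D_{v_K}\le C_p/2\}$ has probability tending to one.

Fix $h_1,\dots,h_K>0$ and set
$$
s=\sum_{k\le K}h_k(v_1+\dots+v_k),\qquad H=\sum_{k\le K}kh_k .
$$
Uniformly on $\Omega'$, the following hold:

- $\langle v_i,s\rangle=h_i+\dots+h_K+o(1)$ for $i\le K$;
- $\langle v,s\rangle=o(1)$ for all other $v\in\mathcal N_{C_p}$;
- $|\langle v,s\rangle|\le H$ and $D_v-D_{v_K}\ge C_p/2$ for $v\notin\mathcal N_{C_p}$;
- $\langle s,y\rangle/\ell=H+o(1)$.

Let $\varepsilon>0$ and let $p$ be large. On $\Omega'$, the map $y\mapsto y+s/\ell$ preserves the ordered tuple $(v_1,\dots,v_K)$. For each value of this tuple it is a translation, so it is injective and preserves volume. It multiplies the Gaussian density by $e^{-H+o(1)}$, and its image lies in $\{\Delta_k>h_k-\varepsilon\text{ for all }k\le K\}$. Thus
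$$
\liminf\mathbb P(\Delta_k>h_k-\varepsilon\text{ for all }k\le K)\ge e^{-H}.
$$
Likewise, $y\mapsto y-s/\ell$ preserves the tuple on $\Omega'\cap\{\Delta_k>h_k+\varepsilon\text{ for all }k\le K\}$ and multiplies the density by $e^{H+o(1)}$. Its image has probability at most one, so
$$
\limsup\mathbb P(\Delta_k>h_k+\varepsilon\text{ for all }k\le K)\le e^{-H}.
$$
Since the $h_k$ and $\varepsilon$ are arbitrary, (9) follows.

**Step 3: the Lasso path.** We show by induction that, with probability tending to one, $u_k=v_k$ and $\lambda_k=\langle v_k,y\rangle+o_P(1/\ell)$. This is exact for $k=1$.

Assume it up to step $k$. The Gram matrix of $v_1,\dots,v_k$ tends to the identity. Hence, for $j\le k$, the coefficients of $e_j$ tend to one and $\kappa_j\to j$. In particular, no variable leaves on the first $k$ segments.

As long as $\lambda\ge\langle v_{k+1},y\rangle-1/\ell$ on the $k$-th segment, the fit $f$ is a combination of $v_1,\dots,v_k$ with coefficients $O_P(1/\ell)$. Uniformly over inactive $v$, we then have on $\Omega$
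$$
\langle v,y-f\rangle=\langle v,y\rangle+o_P(1/\ell)\quad\text{for }v\in\mathcal N_{C_p},
$$
$$
\langle v,y-f\rangle\le\lambda_1-\big(C_p-O_P(1)\big)/\ell\quad\text{for }v\notin\mathcal N_{C_p}.
$$
By (9), $D_{v_{k+1}}$ is tight and $\Delta_{k+1}$ is bounded away from zero in probability. So $v_{k+1}$ enters next, at $\lambda_{k+1}=\langle v_{k+1},y\rangle+o_P(1/\ell)$.

Finally, (1) gives $T_k=\Delta_k+o_P(1)$, and (H) follows from (9). ∎

### A.5. Proof of Corollary 5

Let $L=\sqrt{2\log p}$ and $\varepsilon\in(0,1)$. A greedy choice yields $p^{1-o(1)}$ columns whose pairwise correlations are at most $\varepsilon$. The Sudakov-Fernique inequality gives $\ell\ge(\sqrt{1-\varepsilon}-o(1))L$. As $\varepsilon$ is arbitrary, $\ell\ge(1-o(1))L$. By Lemma 9, $\langle u_1+u_2,y\rangle\ge2(1-\eta)L$ with probability tending to one, for every $\eta>0$.

There are at most $p^{1+o(1)}$ signed pairs $(u,v)$ with $|\langle u,v\rangle|>\varepsilon$. For each pair of distinct columns,
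$$
\mathbb P\big(\langle u+v,y\rangle\ge2(1-\eta)L\big)\le p^{-2(1-\eta)^2/(1+\rho_0)}.
$$
For small $\eta$, the union bound shows $\mathbb P(|R|>\varepsilon)\to0$, and Theorem 4 applies. ∎

### A.6. Proof of Theorem 7

The path depends on $y$ only through the scores $X^Ty$. We represent them as
$$
U_{ij}=\sqrt\rho\,\xi_i+\sqrt{1-\rho}\,\eta_{ij},\qquad i\le M,\ j\le N,
$$
with independent standard normal variables $\xi_i$ and $\eta_{ij}$. Again let $L=\sqrt{2\log p}$.

**The case $\gamma<1-\rho$.** All statements in this part hold with probability tending to one. There are $p^{1-\gamma-\rho+o(1)}$ blocks with $\xi_i\ge\sqrt\rho L$. They contain $p^{1-\rho+o(1)}$ predictors, whose largest $\eta_{ij}$ is $(\sqrt{1-\rho}+o(1))L$. Hence $\lambda_1\ge(1-o(1))L$. By Lemma 9, the first two selected predictors both have $|U_{ij}|\ge(1-o(1))L$.

Union bounds give, for all $i$ and all $j\ne j'$,
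$$
\xi_i^2+\eta_{ij}^2\le(1+o(1))L^2,\qquad\xi_i^2+\eta_{ij}^2+\eta_{ij'}^2\le(1+\gamma+o(1))L^2 .
$$
By the first bound, the Cauchy-Schwarz inequality is asymptotically an equality for both selected predictors. So each has $\xi_i^2=(\rho+o(1))L^2$ and $\eta_{ij}^2=(1-\rho+o(1))L^2$. If they shared a block, the second bound would give $2-\rho\le1+\gamma$, which is false. Thus $R=0$, and Theorem 4 applies.

**The case $1-\rho<\gamma<1$.** Changing the signs of whole blocks, we may replace each $\xi_i$ by $|\xi_i|$. We first follow the path on which only positive coefficients are allowed, and verify afterwards that it is the Lasso path.

*Path within a block.* The problem separates over blocks, and a block opens when $\lambda$ reaches its largest score. With $j$ active members, each coefficient grows at rate $c_j/j>0$, and the block contributes $c_j$ to $\kappa_k$. The residual correlations of all its inactive members decrease at the common rate $\rho c_j$. Members therefore enter in the order of their scores $U_{(1)}>U_{(2)}>\dots$, and the distance in $\lambda$ between entries $j$ and $j+1$ is
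$$
\frac{U_{(j)}-U_{(j+1)}}{1-\rho c_j}=\frac{j\,(U_{(j)}-U_{(j+1)})}{(1-\rho)c_j}. \tag{10}
$$

*The leading blocks.* Define $b_M$ and $b_N$ by $2M\bar\Phi(b_M)=N\bar\Phi(b_N)=1$, and put
$$
\ell_0=\sqrt\rho\,b_M+\sqrt{1-\rho}\,b_N,\qquad a_p=\frac{b_M}{\sqrt\rho\,\ell_0},\qquad m_p=\frac{\sqrt{1-\rho}\,b_M}{\sqrt\rho\,b_N}.
$$
Since $b_M\sim\sqrt{1-\gamma}\,L$ and $b_N\sim\sqrt\gamma\,L$, we have $a_p\to a$ and $m_p\to m\in(0,1)$. Moreover,
$$
\sqrt{1-\rho}\,b_N/\ell_0\to1-a\rho,\qquad m(1-a\rho)=a(1-\rho). \tag{11}
$$
For a single block, let $\chi_j=b_N(\eta_{(j)}-b_N)$ and $Y=\ell_0(U_{(1)}-\ell_0)$. Then
$$
a_pY=b_M(|\xi|-b_M)+m_p\chi_1 .
$$
The vector $(\chi_j)_{j\le K+1}$ converges in law to $(-\log\Gamma_j)_{j\le K+1}$, where the $\Gamma_j$ are the arrival times of a unit-rate Poisson process.

For fixed $x$, the quantity $M\,\mathbb P(Y>x\mid\eta)$ is a function of $\chi_1$ that converges locally uniformly to $e^{m\chi_1-ax}$. By log-concavity of $\bar\Phi$, it is bounded by $\exp\{\theta_p(m_p\chi_1-a_px)\}$, where $\theta_p=-(\log\bar\Phi)'(b_M)/b_M\to1$. Furthermore, $\mathbb P(\chi_1>s)\le e^{-s}$ for $s\ge0$. As $m<1$, the bound is uniformly integrable. For bounded continuous $\varphi$, we conclude
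$$
M\,\mathbb E\big[\mathbf 1\{Y>x\}\,\varphi\big((\chi_j-\chi_{j+1})_{j\le K}\big)\big]\to e^{-ax}\,\mathbb E\big[\Gamma_1^{-m}\varphi(Z_1,\dots,Z_K)\big], \tag{12}
$$
where $Z_j=\log(\Gamma_{j+1}/\Gamma_j)$.

The $Z_j$ are independent exponentials with rates $j$, and they are independent of $\Gamma_{K+1}$. Since $\Gamma_1^{-m}=\Gamma_{K+1}^{-m}\prod_{j\le K}e^{mZ_j}$, the weight in (12) changes these rates to $j-m$ and preserves independence.

The blocks are independent and identically distributed. By (12) and Proposition 3.21 of Resnick (1987), their values $Y$, marked with their spacings, converge on every half-line $(x,\infty]$ to a marked Poisson process. Its intensity is proportional to $e^{-ax}dx$, and its marks are independent with the law just described.

*The entry process.* Measure time by $\ell_0(\lambda_1-\lambda)$. In the limit, the waiting times between successive block openings are independent exponentials with rates $a,2a,3a,\dots$ By (10) and (11), a block with $j$ members waits for its next member an independent exponential time with rate
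$$
(j-m)(1-a\rho)\,c_j/j=c_j-a .
$$
This is the process of Definition 6. Its total jump rate after $k$ entries is $\kappa_k^*$, so its holding times are $E_k/\kappa_k^*$, with the $E_k$ independent of the jump chain.

The first $K+1$ entries depend only on the $K+1$ leading blocks and their first $K$ spacings, and the limit has no ties. The continuous mapping theorem gives
$$
\big(\kappa_k,\ \ell_0(\lambda_k-\lambda_{k+1})\big)_{k\le K}\xrightarrow{D}\big(\kappa_k^*,\ E_k/\kappa_k^*\big)_{k\le K},
$$
and $\lambda_k/\ell_0\to1$ in probability for $k\le K+1$.

*No negative entries.* Down to $\lambda_{K+1}$, the coefficients sum to $O_P(1/\ell_0)$. The residual correlation of every negated column is therefore at most $(\sqrt{1-\rho}+o_P(1))L$. Write $\rho=\sin^2\vartheta$ and $1-\gamma=\sin^2\vartheta'$ with $0<\vartheta'<\vartheta<\pi/2$. Then
$$
\ell_0/L\to\cos(\vartheta-\vartheta')>\cos\vartheta=\sqrt{1-\rho}.
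$$
Hence all KKT conditions hold with probability tending to one, and (1) yields (2).

**The case $M=1$.** We have $\lambda_1=\sqrt\rho\,|\xi|+\sqrt{1-\rho}\,b_N+o_P(1)$. The largest negated score lies $2\sqrt\rho\,|\xi|+o_P(1)$ below $\lambda_1$, while the first $K$ distances in (10) tend to zero. So, with probability tending to one, no negative entry occurs among the first $K+1$. By (10),
$$
\big(\lambda_k(\lambda_k-\lambda_{k+1})\big)_{k\le K}\xrightarrow{D}(kZ_k/c_k)_{k\le K}\overset{D}{=}(E_k/c_k)_{k\le K}.
$$
Since $\kappa_k=c_k$, formula (1) gives the limit with $a=0$. ∎

### A.7. Proof of Theorem 8

The bounds for $k\in\{1,2\}$ follow from Lemma 9 and Corollary 3.

Let $k\ge3$. For each $\rho$, the parameter $a$ in (2) takes every value in $(0,1)$ as $\gamma$ ranges over $(1-\rho,1)$. Fix $a$ and let $\rho\to1$, so that every $c_j\to1$. The increments $\kappa_j^*-\kappa_{j-1}^*$, $2\le j\le k$, then converge in law to independent Bernoulli$(a)$ variables.

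By Theorem 7, the limiting size at step $k$ is $\mathbb E\,q^{\kappa_k^*/(\kappa_k^*-\kappa_{k-1}^*)}$. As $\rho\to1$, it tends to
$$
f(a)=a\,\mathbb E\,q^{2+\mathrm{Bin}(k-2,a)}=a\,q^2(1-a+aq)^{k-2}.
$$
The function $f$ is strictly log-concave with $f(1)=\alpha$, and its critical point is
$$
a^*=\frac1{(k-1)(1-q)} .
$$
We have $a^*<1$ if and only if $\alpha<((k-2)/(k-1))^k$. The right side increases with $k$ and equals $1/8$ at $k=3$. Therefore $s_k(\alpha)=f(a^*)>f(1)=\alpha$.

Finally, $q\to1$ and $(k-1)(1-q)\to\log(1/\alpha)$ as $k\to\infty$, which gives $s_k(\alpha)\to1/(e\log(1/\alpha))$. ∎
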